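\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}
\title[The remainder in the Tang--Zhang inequalities]{The optimal remainder in the Tang--Zhang inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a polynomial of degree $n\ge2$ with all zeros in the closed unit disk, let $a$ be one of them, and let $\zeta_1,\dots,\zeta_{n-1}$ be the critical points. Strengthening Sendov's conjecture, Teng Zhang recently proved that $\sum_j|a-\zeta_j|^{-2}\ge n-1$. We show that
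\[
\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^2}\ge n-1+c\,(1-|a|)\bigl(\log n+n|a|^2\bigr)
\]
with an absolute constant $c>0$, and that this remainder has the optimal order for every $n$ and every $|a|$. The same holds for each exponent $\lambda>1$. At $\lambda=1$ the answer changes: in large degree, the optimal remainder is the minimum of the one above and $\sqrt n$. In three ranges we also find the sharp constant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $p$ is a polynomial of degree $n\ge2$ with all zeros in the closed unit disk, $a$ is a zero of $p$, and $\zeta_1,\dots,\zeta_{n-1}$ are the zeros of $p'$, listed with multiplicity. Sendov's conjecture of 1958 asserts that $\min_j|a-\zeta_j|\le1$. Tao \cite{Tao22} proved it for large $n$, and Mazur \cite{Maz26} for all $n$; see also Tao's exposition \cite{Tao26}.

Tang and Zhang \cite[Conjecture~1.10]{TZ25} conjectured that $\sum_j|a-\zeta_j|^{-\lambda}\ge n-1$ for every $\lambda\ge1$, where $1/0=+\infty$. This stronger statement is now known too.

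\begin{thm}[Zhang]\label{thm:Z}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_j|a-\zeta_j|^{-2}\ge n-1$, with equality exactly when $p$ is a multiple of $z^n-\omega$, $|\omega|=1$.
\item $\sum_j|a-\zeta_j|^{-1}\ge n-1$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem~1.3]{Zha26a}. Part (b) is a later theorem of Zhang, which we quote from \cite[Section~1]{An26}, where it is cited as [Z4, Theorem~1.2].

Since equality in (a) forces $|a|=1$, one should ask how much is gained at an interior zero. For $0\le a\le1$, put
\[
E_\lambda(n,a):=\min_p\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^\lambda}-(n-1),
\]
the minimum being over all $p$ as above of degree $n$ with $p(a)=0$. An \cite{An26} refined (a) by dividing its right-hand side by the variance of the zeros, which gives $E_2(n,a)\ge\frac{n-1}n(1-a^2)$. The matrix refinement of (a) in \cite{Zha26b} adds a term that vanishes for real polynomials. For the nearest critical point, Borrego-Morell \cite{BM26} proved Miller's conjecture \cite{Mil25} that $\min_j|a-\zeta_j|\le1-c|a|(1-|a|)$.

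We determine the order of $E_\lambda(n,a)$ in both variables. Write
\[
\Psi(n,a):=(1-a)(\log n+na^2).
\]

\begin{thm}\label{thm:main}
For each $\lambda>1$ there are $c_\lambda,C_\lambda>0$ with the following properties. In every degree $n\ge2$ and at every zero $a$,
\begin{equation}\label{eq:main}
\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^\lambda}\ge n-1+c_\lambda\Bigl(\Psi(n,|a|)+|a|^2\sum_{j=1}^{n-1}|\zeta_j|^2\Bigr).
\end{equation}
For all $n\ge2$ and $0\le a\le1$,
\[
c_\lambda\Psi(n,a)\le E_\lambda(n,a)\le C_\lambda\Psi(n,a).
\]
\end{thm}

The remainder in \eqref{eq:main} vanishes only for multiples of $z^n-\omega$ with $|\omega|=1$, so \eqref{eq:main} also makes the equality case of Theorem~\ref{thm:Z}(a) quantitative. Dividing by $n-1$ gives a mean-square counterpart of Miller's conjecture, with a different behavior at the origin.

\begin{cor}\label{cor:gap}
There is an absolute constant $c>0$ such that
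\[
\frac1{n-1}\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^2}\ge1+c|a|^2(1-|a|).
\]
Up to the value of $c$, this is the best lower bound depending on $|a|$ alone.
\end{cor}

There is no such gap at the endpoint exponent.

\begin{thm}\label{thm:one}
There are absolute constants $c,C,n_0>0$ such that, for $n\ge n_0$ and $0\le a\le1$,
\[
c\min\{\Psi(n,a),\sqrt n\}\le E_1(n,a)\le C\min\{\Psi(n,a),\sqrt n\}.
\]
\end{thm}

\begin{thm}\label{thm:sharp}
Let $n\to\infty$, with $a=a(n)\in[0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a\to0$, then $E_2(n,a)\sim2\log n+na^2$.
\item If $a=o(n^{-1/4})$, then $E_1(n,a)\sim\log n+na^2/4$.
\item If $a\to1$ and $(1-a)\sqrt n\to\infty$, then $E_1(n,a)\sim2\sqrt n$.
\end{enumerate}
\end{thm}

In large degree the proofs use neither Theorem~\ref{thm:Z} nor a computer. That theorem enters only for the finitely many remaining degrees in Theorem~\ref{thm:main}, and part (b) only when $1<\lambda<2$. Because we argue by compactness, we obtain no numerical values for $c$, $c_\lambda$ or $n_0$. We do not prove Theorem~\ref{thm:one} for $n<n_0$, and we do not know whether $E_1(n,a)\sim2\sqrt n$ for fixed $0<a<1$.

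\medskip
\noindent\textbf{Sketch of the proof.}
As in \cite{Maz26,Tao26,Zha26a}, we recover $p$ by integrating $\prod_j(1-tq_j)$, where $q_j=1/(a-\zeta_j)$. The location of the zeros bounds this integral from above, and the difficulty is to exclude cancellation in it. Our basic tool is a lower bound that needs only first-moment information.

When $a$ stays away from the unit circle, this bound pushes the critical points of a near-minimizer to the circle. A Gaussian approximation then shows that the first two moments of the $q_j$ are small, which produces the terms $\log n$ and $na^2$.

When $a\to1$, there are two possibilities. If most $|q_j|$ are close to $1$, a comparison of power sums of zeros and critical points gives the term $n(1-a)$. Otherwise the integral must almost vanish. A scaling limit shows that this happens only if a single $q_j$ is much larger than all the others, and a second-order expansion of that $q_j$ gives the term $\sqrt n$.

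\medskip
\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:notation} and~\ref{sec:identities} contain the notation and the basic identities. Section~\ref{sec:origin} proves the first-moment bound. Sections~\ref{sec:away} and~\ref{sec:near} treat large degrees, away from and near the unit circle. Section~\ref{sec:completion} gives the examples, handles bounded degrees, and finishes the proofs.

\section{Reduction and notation}\label{sec:notation}

The sums are infinite at a multiple zero and are unchanged by rotations. We may thus take $a\in[0,1]$ to be a simple zero and write
\[
p(z)=(z-a)\prod_{k=1}^m(z-z_k),\qquad m:=n-1,\qquad z_0:=a.
\]
By the Gauss--Lucas theorem, $|\zeta_j|\le1$.

\medskip
\noindent\textbf{Notation.}
The index $j$ runs from $1$ to $m$ unless stated otherwise.
\begin{itemize}[leftmargin=2em,itemsep=3pt]
\item $\eps:=1-a$ and $\Psi:=\Psi(n,a)$.
\item $q_j:=1/(a-\zeta_j)$ and $Q_j:=|q_j|\ge1/(1+a)\ge1/2$.
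\item $y_j:=1-aq_j=-\zeta_jq_j$ and $Y_j:=|y_j|\le Q_j$.
\item $d_j:=Q_j-Y_j=Q_j(1-|\zeta_j|)$, $g_j:=Y_j-\Ree y_j$, and $h_j:=Q_j-1-\log Q_j$. These numbers are nonnegative, and their sums over $j$ are $D$, $G$, and $H$.
\item $\Delta:=\sum_j(Q_j-1)$, $\Delta_+:=\max\{\Delta,0\}$, and $K:=\Delta_++\log n$.
\item $V:=\sum_j|\zeta_j|^2$ and $\Lambda:=-\sum_{k=1}^m\log|z_k|\in[0,\infty]$.
\end{itemize}
The letters $c,C$ denote positive constants that may change from line to line. A statement involving $o(\cdot)$ concerns a sequence of polynomials with $n\to\infty$, and its inequalities are asserted for large $n$. Constants may then depend on the constants in the hypotheses.

The definitions give $m-\sum_jY_j=D-\Delta$ and
\begin{gather}
Q_j-1=d_j+g_j-a\Ree q_j,\label{eq:A}\\
a^2Q_j^2=(Y_j-1)^2+2g_j,\qquad a^2(\Imm q_j)^2\le2Y_jg_j,\label{eq:B}\\
(1-a^2)Q_j^2+2a\Ree q_j-1=Q_j^2-Y_j^2\ge0.\label{eq:C}
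\end{gather}
Since $Q_j\ge1/2$, the number $h_j$ is comparable to $\min\{(Q_j-1)^2,|Q_j-1|\}$. In particular,
\begin{equation}\label{eq:D}
Q_j\le2+Ch_j,\qquad D\le2\sum_j(1-|\zeta_j|)+CH.
\end{equation}

\section{Communication identities and preliminary estimates}\label{sec:identities}

Let $e_k$ be the $k$th elementary symmetric polynomial. For $\eta\in\mathbb C^m$ and $s\in\mathbb C$, put
\begin{gather*}
S(\eta):=(m+1)\int_0^1\prod_j(1-t+t\eta_j)\dd t=\sum_{k=0}^m\binom mk^{-1}e_k(\eta),\\
I(s):=\int_0^s\prod_j(1-tq_j)\dd t=\frac sn\,S(1-sq_1,\dots,1-sq_m).
\end{gather*}
Part (i) below is the origin identity of \cite{Maz26,Tao26}, and (ii) is a pointwise variant of their polar inequality.

\begin{lem}[Communication identities]\label{lem:comm}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I(s)=-p(a-s)/p'(a)$ and $|S(y)|=\e^{\Delta-H-\Lambda}$.
\item The numbers $\phi_j:=|a+(1-a^2)q_j|$ satisfy $\prod_j\phi_j\ge1+m\eps$, and
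\begin{gather*}
\phi_j^2=1+(1-a^2)(Q_j^2-Y_j^2),\\
\phi_j\le1+(1+a)d_j,\qquad \phi_j\le1+\eps\bigl((1+a)Q_j-1\bigr).
\end{gather*}
\item If $|a-s|\le1$, then $|I(s)|\le\frac2n\prod_j(|1-sq_j|+2d_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating $p'(a-t)=p'(a)\prod_j(1-tq_j)$ gives the formula for $I$. Divide it by $s$, let $s\to a$, and use $|p'(a)|=n/\prod_jQ_j$. This gives $|S(y)|=\prod_jQ_j\prod_{k\ge1}|z_k|$, proving (i).

For $0<a<1$, evaluating $a^mp'(1/a)/p'(a)$ in two ways gives
\[
\prod_j\bigl(a+(1-a^2)q_j\bigr)=\prod_{k=1}^m\frac{1-az_k}{a-z_k}\cdot\Bigl(1+\sum_{k=1}^m\frac{1-a^2}{1-az_k}\Bigr).
\]
This remains true for $a=0,1$. As $|1-az_k|\ge|a-z_k|$ and $\Ree(1-az_k)^{-1}\ge(1+a)^{-1}$, we get $\prod_j\phi_j\ge1+m\eps$. The formula for $\phi_j^2$ follows from \eqref{eq:C}, and the last bound in (ii) is the triangle inequality. Comparing $\zeta_j$ with a nearest point of the unit circle, we find
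\begin{equation}\label{eq:reflect}
|1-\overline{\zeta_j}b|\le|b-\zeta_j|+(1+|b|)(1-|\zeta_j|).
\end{equation}
Since $\phi_j=Q_j|1-a\zeta_j|$, the case $b=a$ completes (ii).

On $|b|=1$ we have Tur\'an's inequality $|p'(b)|\ge\frac n2|p(b)|$, because $\Ree\frac b{b-z_k}\ge\frac12$ for $b\ne z_k$. Thus $|p(b)|\le2\prod_j|1-\overline{\zeta_j}b|$ on the circle, and hence in the disk by the maximum principle. Now (iii) follows from (i) and \eqref{eq:reflect} with $b=a-s$.
\end{proof}

\begin{lem}\label{lem:gauss}
If $v>0$ and $\Ree\tau\ge0$, then $\int_0^\infty\e^{-\tau x-vx^2/2}\dd x\ne0$.
\end{lem}

\begin{proof}
The real part of the integral is bounded and harmonic in the right half-plane. At $\tau=i\beta$ it equals $\sqrt{\pi/(2v)}\,\e^{-\beta^2/(2v)}>0$. It is therefore positive throughout.
\end{proof}

\section{The first-moment origin channel}\label{sec:origin}

If all $|\eta_j|<1$, the Grace--Walsh--Szeg\H{o} coincidence theorem \cite[Section~3.4]{RS02} gives $S(\eta)=1+u+\dots+u^m\ne0$ for some $|u|<1$. It is used in this way in \cite{BM26}. We need a version in which only the mean of the $|\eta_j|$ is controlled. The induction below is modeled on proofs of Brenner's theorem that a strictly diagonally dominant matrix has nonzero permanent; see \cite{Bar19}.

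\begin{lem}[First-moment bound]\label{lem:rolle}
If $\Sigma:=\sum_j|\eta_j|<m-2$, then
\[
|S(\eta)|\ge1-\frac{\Sigma}{m-2}.
\]
In particular, $|S(\eta)|\ge1/(m+1)$ when $\Sigma\le m-3$.
\end{lem}

\begin{proof}
We first show that $S(\eta)\ne0$, by induction on $m$. The hypothesis is vacuous for $m\le2$. Let $m=N+1$, and let $\eta_m$ have the largest modulus. By the coincidence theorem we may assume that $|\eta_m|\ge1$. Put
\[
\rho:=\frac1N\sum_{j\le N}|\eta_j|,\qquad \delta:=N-2-N\rho>|\eta_m|-1\ge0.
\]
Let $f(t)=\prod_{j\le N}(1-t+t\eta_j)$, and let $f_j$ be this product without its $j$th factor. Integrals below are over $[0,1]$. For $0\le r<1$, let $\mathcal D(r)=\{x/(1+x):|x|\le r\}$. This is the disk with diameter $[-r/(1-r),r/(1+r)]$.

By induction, $\int(1-t)f_j+u\int tf_j\ne0$ whenever $|u|<\delta+|\eta_j|$. Hence $\int f\ne0$ and
\[
x_j:=\frac{\eta_j\int tf_j}{\int f}\in\mathcal D\Bigl(\frac{|\eta_j|}{\delta+|\eta_j|}\Bigr).
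\]
Since $(\eta_j-1)(1-t)f_j=\eta_jf_j-f$, the identity $\int(t(1-t)f)'=0$ reads
\[
(N+2)\tau=1+\sum_{j\le N}x_j,\qquad \tau:=\frac{\int tf}{\int f}.
\]
So $(N+2)\tau$ lies in a disk with a real diameter. Its left endpoint is $1-N\rho/\delta>-(N+2)/\delta$. By concavity and $N\rho<N-2$, its right endpoint is
\[
1+\sum_{j\le N}\frac{|\eta_j|}{\delta+2|\eta_j|}\le1+\frac{N\rho}{\delta+2\rho}
=\frac{N-2+2\rho}{(N-2)(1-\rho)}\le\frac{N+2}{N(1-\rho)}=\frac{N+2}{\delta+2}.
\]
Thus $\tau=x/(1+x)$ with $|x|\le1/(\delta+1)<1/|\eta_m|$, and
\[
\int(1-t+t\eta_m)f=\frac{1+x\eta_m}{1+x}\int f\ne0.
\]
This completes the induction.

As $S$ is affine in each variable, its nonvanishing implies that $|\partial_jS/S|\le1/(m-2-r\Sigma)$ at the point $r\eta$, for $0\le r\le1$. Integrating $\frac{\mathrm d}{\mathrm dr}\log|S(r\eta)|\ge-\Sigma/(m-2-r\Sigma)$ from $S(0)=1$ proves the lemma.
\end{proof}

\begin{prop}[Midpoint estimate]\label{prop:mid}
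One has $na^2\le C(D+H+K)$.
\end{prop}

\begin{proof}
We may assume that $a\ge n^{-1/2}$. Put $\sigma=m-\sum_j|1-aq_j/2|$. If $\sigma\ge3$, Lemmas~\ref{lem:rolle} and~\ref{lem:comm}(iii) give
\[
\frac a{2n^2}\le|I(a/2)|\le\frac2n\,\e^{2D-\sigma}.
\]
So $\sigma\le2D+C\log n$ in all cases. On the other hand,
\[
|2-aq_j|=\sqrt{(1+Y_j)^2-2g_j}\le1+Y_j-\frac{g_j}{1+Y_j}.
\]
Hence $\sum_jg_j/(1+Y_j)\le2\sigma+\Delta\le C(D+K)$. It remains to sum the inequality
\[
a^2\le C\Bigl(h_j+d_j+\frac{g_j}{1+Y_j}\Bigr).
\]
For $Q_j\le2$ this follows from \eqref{eq:B}, since $Y_j-1=(Q_j-1)-d_j$. For $Q_j>2$ it holds because $h_j\ge c$.
\end{proof}

\section{Zeros away from the unit circle}\label{sec:away}

In this section $a\le a_0$ for a fixed $a_0<1$, on which the constants may depend.

\begin{lem}\label{lem:D}
One has $D\le CK$.
\end{lem}

\begin{proof}
We may assume that $D-\Delta\ge3$. Then $|S(y)|\ge1/n$, so $H+\Lambda\le K$ by Lemma~\ref{lem:comm}(i). In view of \eqref{eq:D}, it suffices to bound $\sum_j(1-|\zeta_j|)$.

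Fix $a_0<r_1<r_2<1$. For $0\le x\le1$,
\[
\int_{r_1}^{r_2}\log\frac{1-rx}{|r-x|}\dd r\le C(1-x).
\]
Indeed, the integral is bounded, and the integrand is $O(1-x)$ for $x$ near $1$. Since $\sum_{k=0}^m(1-|z_k|)\le1+\Lambda$, there is an $r\in[r_1,r_2]$ such that
\[
\prod_{k=0}^m\Bigl|\frac{1-\overline{z_k}z}{z-z_k}\Bigr|\le\prod_{k=0}^m\frac{1-r|z_k|}{\bigl|r-|z_k|\bigr|}\le\e^{CK}\qquad(|z|=r).
\]
Reflecting the identity $p'=p\sum_k(z-z_k)^{-1}$ in the unit circle gives
\[
n\prod_j(1-\overline{\zeta_j}z)=\prod_{k=0}^m(1-\overline{z_k}z)\sum_{k=0}^m\frac1{1-\overline{z_k}z}.
\]
Therefore, on $|z|=r$,
\[
\Bigl|\frac{p'(z)}{p(z)}\Bigr|\le Cn\,\e^{CK}\prod_j\Bigl|\frac{z-\zeta_j}{1-\overline{\zeta_j}z}\Bigr|
\le\exp\Bigl(CK-c\sum_j(1-|\zeta_j|)\Bigr).
\]
This circle encloses the zero $a$, so the argument principle forces $|p'/p|\ge1$ somewhere on it. Hence $\sum_j(1-|\zeta_j|)\le CK$.
\end{proof}

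Let $\mathcal N=\{j:Q_j>2/(1-a_0)\}$. For $j\in\mathcal N$ we have $1-|\zeta_j|>(1-a_0)/2$, so
\begin{equation}\label{eq:N}
Q_j\le Cd_j\quad(j\in\mathcal N),\qquad \sum_{j\in\mathcal N}Q_j\le CK.
\end{equation}
The next lemma is a quantitative relative of the saddle point argument in \cite[Proposition~4]{BM26}.

\begin{lem}[Two small moments]\label{lem:moments}
If $K=o(n)$ and $\sum_{j\in\mathcal N}Q_j^2=o(n)$, then
\[
\sum_jq_j^2=o(n),\qquad \sum_jq_j=o(\sqrt{nK}).
\]
\end{lem}

\begin{proof}
Put $T=\sum_jq_j=O(n)$. If the lemma fails, then along a subsequence $n^{-1}\sum_jq_j^2\to v$, and one of two cases occurs.
\begin{enumerate}[label=(\arabic*)]
\item $v\ne0$. Choose $|\omega|=1$ with $\omega^2v=|v|$ and $\Ree(\omega T)\ge0$.
\item $v=0$ and $|T|\ge c\sqrt{nK}$. Choose $|\omega|=1$ with $\omega T=|T|$.
\end{enumerate}
Let $\tau=\omega T/\sqrt n$ and $X=R\sqrt K$, where $R\ge1$ is a large constant. For $0\le x\le X$, put $s=\omega x/\sqrt n=o(1)$ and
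\[
\Pi(x)=\prod_j(1-sq_j)\e^{sq_j}.
\]
The factors with $j\notin\mathcal N$ equal $\exp(-s^2q_j^2/2+O(|s|^3))$. For the others we use $|(1-u)\e^u|\le\e^{|u|^2/2}$ and $|\e^u|\le2\e^{|u|^2/2}$. Uniformly in $0\le x\le X$, this gives
\[
|\Pi(x)|\le M(x),\quad|\Pi'(x)|\le CxM(x),\quad M(x)=\exp\bigl(-\tfrac12|v|x^2+o(x^2)\bigr).
\]
Also $\Pi(x)\to\e^{-|v|x^2/2}$ locally uniformly in $\mathbb C$, since $\max_jQ_j=o(\sqrt n)$. In both cases $|\e^{-\tau X}|M(X)\le\e^{-cRK}$, with $c$ independent of $R$.

For $j\notin\mathcal N$ we have $|1-sq_j|+2d_j\le|1-sq_j|\e^{4d_j}$. For $j\in\mathcal N$, \eqref{eq:N} gives $|1-sq_j|+2d_j\le|\e^{-sq_j}|\e^{Cd_j}$. Thus Lemmas~\ref{lem:comm}(iii) and~\ref{lem:D} show that
\[
J:=\int_0^X\e^{-\tau x}\Pi(x)\dd x=\overline\omega\sqrt n\,I(\omega X/\sqrt n)
\]
satisfies $|J|\le2\e^{CK-cRK}\le2/n$ when $R$ is large. Hence $J\to0$ and $\tau J\to0$.

Integration by parts gives
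\[
\tau J=1+o(1)+\int_0^X\e^{-\tau x}\Pi'(x)\dd x.
\]
In case (2), the last integral has modulus at most $C\int_0^\infty x\e^{-\tau x/2}\dd x=o(1)$, a contradiction. In case (1), the functions $\Pi'\mathbf 1_{[0,X]}$ converge in $L^1$. If $|\tau|\to\infty$ along a subsequence, the Riemann--Lebesgue lemma in the half-plane $\Ree\tau\ge0$ gives the same contradiction. Otherwise we may assume that $\tau$ converges, and then $J\to0$ contradicts Lemma~\ref{lem:gauss}.
\end{proof}

\begin{prop}\label{prop:away}
If $a\le a_0$ and $\Delta_+=o(\sqrt n)$, then
\[
\Delta\ge(1-o(1))\bigl(\log n+na^2/4\bigr).
\]
\end{prop}

\begin{proof}
By \eqref{eq:N}, Lemma~\ref{lem:moments} applies. It gives $a\sum_jq_j=o(na^2+K)$ and
\[
\sum_{j\notin\mathcal N}(\Imm q_j)^2=\frac12\sum_jQ_j^2+o(n)\ge\frac{(1-o(1))\,n}{2(1+a)^2}.
\]
For $j\notin\mathcal N$ we have $Y_j\le1+Ca$, so \eqref{eq:B} yields $G\ge(1-o(1))na^2/(4+Ca)$. Lemma~\ref{lem:comm}(ii) gives $(1+a)D\ge\log n-C$. Summing \eqref{eq:A}, we obtain
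\[
\Delta\ge\frac{1-o(1)}{1+Ca}\Bigl(\log n+\frac{na^2}4\Bigr)-o(\Delta_+).
\]
This forces $\Delta>0$ and $a\to0$, and the proposition follows.
\end{proof}

\section{Zeros near the unit circle}\label{sec:near}

\subsection{Most distances close to one}

The following proof adapts the moment argument of \cite[Proposition~5]{BM26}, where every critical point is assumed to be at distance at least $1-o(1)$ from $a$. Section~\ref{sec:origin} lets us drop that assumption.

\begin{prop}\label{prop:near}
If $a\to1$ and $\Delta_++H=o(n)$, then $\Delta\ge c(n\eps+V)$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:mid} gives $D\ge cn$. Together with \eqref{eq:D}, this implies
\[
\rho:=\frac1m\sum_jY_j\le1-c,\qquad \varrho:=\frac1m\sum_j|\zeta_j|\le1-c.
\]
By Lemma~\ref{lem:rolle}, $|S(y)|\ge c$, and so $\Lambda=o(n)$. If $|b|$ is at most a small constant, then $\sum_j|y_j+bq_j|<m-2$, so the same lemma gives $I(a-b)\ne0$. Hence $|z_k|\ge c$ for all $k$. Put
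\[
s_l:=\sum_j\zeta_j^l,\qquad \Xi:=n\eps+V+H+\Lambda+|s_1|+|s_2|.
\]
We shall bound each term of $\Xi$ by $C\Delta_++o(\Xi)$.

Maclaurin's inequality gives $|S(y)-1|\le|\sum_jy_j|/m+C\rho^2$. Since $ay_j=-\zeta_j-\zeta_j^2q_j$, \eqref{eq:D} shows that $|\sum_jy_j|\le C(|s_1|+V+H)$ and $m\rho\le2\sqrt{mV}+CH$. Therefore $-\log|S(y)|\le C|S(y)-1|\le C\Xi/n$, and Lemma~\ref{lem:comm}(i) gives
\begin{equation}\label{eq:n1}
H+\Lambda\le\Delta+o(\Xi).
\end{equation}

Maclaurin's inequality also gives $|p'(0)|+|p''(0)|\le2n^2\varrho^{m-1}\le\e^{-cn}V$, whereas $|p(0)|=a\e^{-\Lambda}=\e^{-o(n)}$. Evaluating $p'/p$ and its derivative at $0$, we get $\sum_{k=0}^mz_k^{-l}=o(V)$ for $l=1,2$. Moreover, $|\overline{z_k}^{\,l}-z_k^{-l}|\le C(1-|z_k|)$. Comparing the coefficients of $p$ and $p'$ gives
\[
s_1=\frac{n-1}n\sum_{k=0}^mz_k,\qquad s_2=\frac{n-2}n\sum_{k=0}^mz_k^2+\Bigl(\frac1n\sum_{k=0}^mz_k\Bigr)^2.
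\]
Consequently,
\begin{equation}\label{eq:n2}
|s_1|+|s_2|\le C(\Lambda+\eps)+o(V)\le C\Lambda+o(\Xi).
\end{equation}

Finally, let $u_j=Q_j^{-2}-1$. Then $u_j^2+|u_j+2(Q_j-1)|\le Ch_j$ and
\begin{equation}\label{eq:circle}
2a\Ree\zeta_j=|\zeta_j|^2-(1-a^2)-u_j.
\end{equation}
For $a\ge9/10$, squaring gives $2(\Ree\zeta_j)^2\le\frac23|\zeta_j|^2+C(\eps^2+h_j)$. Since $\Ree\zeta_j^2=2(\Ree\zeta_j)^2-|\zeta_j|^2$, we obtain the first of the inequalities
\[
V\le3|s_2|+CH+Cn\eps^2,\qquad m(1-a^2)\le V+2|s_1|+2\Delta+CH.
\]
The second comes from summing \eqref{eq:circle}. With \eqref{eq:n1} and \eqref{eq:n2}, they give $\Xi\le C\Delta_++o(\Xi)$. So $\Delta\ge c\,\Xi$ if $\Xi>0$. If $\Xi=0$, then $p=z^n-1$ and $\Delta=0$.
\end{proof}

\subsection{The limiting integral}

In the remaining case $S(y)$ is exponentially small. To use this we need a limiting form of Lemma~\ref{lem:rolle}, together with its equality case. Consider the entire functions
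\begin{equation}\label{eq:Phi}
\Phi(x)=\e^{-\tau x-vx^2/2}\prod_{j\ge1}(1-\xi_jx)\e^{\xi_jx},
\end{equation}
where $\tau,\xi_j\in\mathbb C$, $v\ge0$, $\sum_j|\xi_j|^2<\infty$, and
\[
\delta(\Phi):=\Ree\tau-\sum_{j\ge1}(|\xi_j|+\Ree\xi_j)\ge0.
\]
For $x\ge0$ we have
\[
|\Phi(x)|\le\e^{-\delta(\Phi)x-vx^2/2}\prod_{j\ge1}(1+|\xi_j|x)\e^{-|\xi_j|x}\le\e^{-\delta(\Phi)x}.
\]
Thus $\Phi$ decays exponentially unless $\Ree\tau$, $v$, and all the $\xi_j$ vanish. We exclude that case.

\begin{lem}[Rigidity of cancellation]\label{lem:rigid}
If $\int_0^\infty\Phi(x)\dd x=0$, then $v=0$, exactly one of the $\xi_j$ is nonzero, it is positive, and it equals $\tau/2$.
\end{lem}

\begin{proof}
We first show that $\int_0^\infty\Phi\ne0$ when $\delta(\Phi)>0$. If $v=0$ and the product is finite, then $\Phi(x)=\e^{-\sigma x}\prod_{j\le N}(1-\xi_jx)$ with $\Ree\sigma=\delta(\Phi)+\sum_j|\xi_j|$. Apply Lemma~\ref{lem:rolle} to the $N$ numbers $1-\ell\xi_j$ and $\ell^2$ copies of $1-\sigma/\ell$, where $\ell$ is a large integer. The number of variables exceeds the sum of their moduli by at least $\ell\delta(\Phi)-|\sigma|^2/2>2$. Hence
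\[
\int_0^\ell\Bigl(1-\frac{\sigma x}{\ell^2}\Bigr)^{\ell^2}\prod_{j\le N}(1-\xi_jx)\dd x\ne0.
\]
As $\ell\to\infty$, these integrals converge to $\int_0^\infty\Phi$ locally uniformly in $\Ree\sigma>\sum_j|\xi_j|$. The limit is a Laplace transform that is not identically zero, so it has no zeros there by Hurwitz's theorem. For general $\Phi$, keep $\tau,\xi_1,\dots,\xi_N$, and replace the Gaussian factor by $N$ further parameters equal to $-\sqrt{v/N}$. This does not decrease $\delta$. Letting $N\to\infty$ and applying Hurwitz's theorem in $\tau$ proves the assertion.

For $\delta(\Phi)>0$, put $\mu_l(\Phi)=\int_0^\infty x^l\Phi\big/\int_0^\infty\Phi$. Multiplication by $1-ux$ lowers $\delta$ by $|u|$, so the first step gives
\begin{equation}\label{eq:mu}
|\mu_1(\Phi)|\le1/\delta(\Phi).
\end{equation}

Now let $\int_0^\infty\Phi=0$, so that $\delta(\Phi)=0$. By Lemma~\ref{lem:gauss} we may assume that $\xi:=\xi_1\ne0$. Let $\Phi_1=\Phi/(1-\xi x)$ and $r=|\xi|$. Then $\delta(\Phi_1)=r$ and $\mu_1(\Phi_1)=1/\xi$. By \eqref{eq:mu}, the function $f(s)=\mu_1(\e^{-sx}\Phi_1)$ satisfies $|f(s)|\le1/(r+\Ree s)$ near $s=0$, with equality at $0$. Hence $f'(0)/f(0)=-1/r$. As $f'(0)=\mu_1(\Phi_1)^2-\mu_2(\Phi_1)$, this means that
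\[
\xi\mu_2(\Phi_1)=1/\xi+1/r.
\]

For $j\ge2$, let $\Phi_{1j}=\Phi_1/(1-\xi_jx)$ and
\[
\chi_j:=\frac{\xi_j\int_0^\infty x\Phi_{1j}}{\int_0^\infty\Phi_1}=\frac{\xi_j\mu_1(\Phi_{1j})}{1-\xi_j\mu_1(\Phi_{1j})}.
\]
Since $\delta(\Phi_{1j})=r+|\xi_j|$, \eqref{eq:mu} gives $|\chi_j|\le|\xi_j|/r$ and $\Ree\chi_j\ge-|\xi_j|/(r+2|\xi_j|)$. We have
\[
(x\Phi_1)'=\bigl(1-(\tau-\xi)x-vx^2\bigr)\Phi_1-\sum_{j\ge2}\xi_jx(\Phi_{1j}-\Phi_1).
\]
The $j$th summand equals $\xi_j^2x^2\Phi_{1j}$, so termwise integration is allowed. It gives
\[
\xi=(\tau-\xi)+v(1/\xi+1/r)+\sum_{j\ge2}(\xi\chi_j-\xi_j).
\]
Taking real parts and using $\delta(\Phi_1)=r$, we find
\[
\Ree\xi=r+v\Ree(1/\xi+1/r)+\sum_{j\ge2}\bigl(|\xi_j|+\Ree(\xi\chi_j)\bigr).
\]
Every term on the right is nonnegative, while $\Ree\xi\le r$. Thus $\xi=r$ and $v=0$. The $j$th summand is then at least $2|\xi_j|^2/(r+2|\xi_j|)$, so $\xi_j=0$ for $j\ge2$, and $\tau=2\xi$.
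\end{proof}

\subsection{The complementary case}

\begin{prop}\label{prop:outlier}
Suppose that $a<1$, $a\to1$, $H\ge cn$, and $\Delta_+=O(\sqrt n)$. Then
\[
\Delta\ge\tfrac14\min\{n\eps,\sqrt n\}.
\]
If also $\eps\sqrt n\to\infty$, then $\Delta\ge(2-o(1))\sqrt n$.
\end{prop}

\begin{proof}
We may pass to subsequences freely. Order the critical points so that $Q_1\ge Q_2\ge\cdots$, and put
\begin{gather*}
w_j=aq_j,\qquad F(t)=\prod_j(1-tw_j),\\
T=\sum_jw_j,\qquad U=\sum_jQ_j^2,\qquad L=G+\sqrt U.
\end{gather*}
Subscripts on $F$ indicate omitted factors. Lemma~\ref{lem:comm}(i) gives $|S(y)|\le\e^{-cn}$, so $D-\Delta<3$ by Lemma~\ref{lem:rolle}. Thus $D-\Delta=O(\sqrt n)$, and \eqref{eq:A} gives $\Ree T=G+O(\sqrt n)$. By \eqref{eq:C},
\begin{equation}\label{eq:half}
\Ree w_j\ge\tfrac12-\eps Q_j^2.
\end{equation}
Summing \eqref{eq:half} shows that $L/\sqrt n\to\infty$. Also $L\le3\sum_jQ_j=O(n)$.

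\emph{Step 1: decay of $F$.}
Let $0\le t\le1/2$ and $u_j=t(Y_j-1)\ge-1/2$. From $|1-tw_j|^2=(1+u_j)^2-2t(1-t)g_j$ we get
\begin{equation}\label{eq:factor}
\log|1-tw_j|\le u_j-\tfrac1{16}\bigl(\min\{u_j^2,|u_j|\}+tg_j\bigr).
\end{equation}
Indeed, for $u_j\le1$ the left side is at most $u_j-u_j^2/4-tg_j/8$. For $u_j\ge1$ it is at most $3u_j/4$, and we use $tg_j\le2u_j+1$. This last inequality holds for all $j$ and shows that the right side of \eqref{eq:factor} is at least $-1$. Omitting one or two factors therefore costs only a constant.

Now $\sum_ju_j=O(t\sqrt n)$ and $\sum_j\min\{u_j^2,|u_j|\}\ge(\sum_ju_j^2)^{1/2}-1$. By \eqref{eq:B}, $(\sum_j(Y_j-1)^2)^{1/2}+G\ge cL$. Hence
\begin{equation}\label{eq:decay}
|F(t)|,\ |F_i(t)|,\ |F_{ij}(t)|\le C\e^{-cLt}\qquad(0\le t\le1/2).
\end{equation}
For $1/2\le t\le1$ we have $|1-tw_j|\le1+t(Q_j-1)\le\e^{t(Q_j-1)-ch_j}$, so $|F(t)|\le\e^{-cn}$. Since $S(y)=n\int_0^1F$, it follows that
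\begin{equation}\label{eq:tiny}
\int_0^{1/2}F(t)\dd t=O(\e^{-cn}).
\end{equation}

\emph{Step 2: the scaling limit.}
We may assume that $w_j/L\to\xi_j$ for each $j$, that $G/L\to\gamma$, and that $U/L^2\to v+\sum_j|\xi_j|^2$. Fatou's lemma gives $v\ge0$ and $\gamma\ge\sum_j(|\xi_j|+\Ree\xi_j)$. By the definition of $L$, the numbers $\gamma,v,\xi_j$ are not all zero. From \eqref{eq:B} and the Cauchy--Schwarz inequality,
\[
\sum_{j>N}\bigl|w_j^2-|w_j|^2\bigr|=2\sum_{j>N}|w_j||\Imm w_j|\le2\sqrt{2(1+|w_N|)GU}.
\]
The right side is at most $(C|\xi_N|^{1/2}+o(1))L^2$, and $\xi_N\to0$ as $N\to\infty$. Hence $L^{-2}\sum_jw_j^2\to v+\sum_j\xi_j^2$. It follows that, locally uniformly,
\[
\Pi(x):=\e^{Tx/L}F(x/L)\longrightarrow\e^{-vx^2/2}\prod_{j\ge1}(1-\xi_jx)\e^{\xi_jx}.
\]

Integration by parts gives
\[
T\int_0^{1/2}F(t)\dd t=1-F(1/2)+\int_0^{L/2}\e^{-Tx/L}\Pi'(x)\dd x.
\]
The last integrand equals $-xL^{-2}\sum_jw_j^2F_j(x/L)$, which is $O(x\e^{-cx})$, and $\Ree T/L\to\gamma$. If $|\Imm T|/L\to\infty$, the right side would tend to $1$ by the Riemann--Lebesgue lemma, contrary to \eqref{eq:tiny}. So we may assume that $T/L\to\tau$, with $\Ree\tau=\gamma$.

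Then $F(x/L)$ tends to the function \eqref{eq:Phi}, whose integral vanishes by \eqref{eq:decay} and \eqref{eq:tiny}. Put $T'=T-w_1$ and $U'=U-Q_1^2$. Lemma~\ref{lem:rigid} yields
\begin{equation}\label{eq:single}
\xi_1>0,\qquad w_1\sim T'\sim Q_1\sim\xi_1L,\qquad U'=o(Q_1^2).
\end{equation}

\emph{Step 3: the second-order term.}
Direct differentiation gives
\[
(tF_1)'-F=(w_1-T')\,tF_1-t^2\sum_{j\ge2}w_j^2F_{1j}.
\]
The integral of the left side over $[0,1/2]$ is $O(\e^{-cL})$. By \eqref{eq:single}, $F_1(x/Q_1)$ and $F_{1j}(x/Q_1)$ tend to $\e^{-x}$, uniformly in $j\ge2$. By \eqref{eq:decay}, therefore, $\int_0^{1/2}tF_1\sim Q_1^{-2}$ and $\int_0^{1/2}t^2F_{1j}\sim2Q_1^{-3}$, again uniformly. As $U'\ge(m-1)/4$, we obtain
\[
w_1-T'=\frac2{Q_1}\Bigl(\sum_{j\ge2}w_j^2+o(U')\Bigr).
\]
Let $B=\sum_{j\ge2}(d_j+g_j)$. Since $\max_{j\ge2}Y_j=o(Q_1)$, \eqref{eq:B} gives $\Ree\sum_{j\ge2}w_j^2\ge a^2U'-o(Q_1)B$. Summing \eqref{eq:A} over $j\ge2$ gives $\Delta+1=Q_1+B-\Ree T'$. As $Q_1-\Ree w_1\ge\eps Q_1$, we conclude that
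\begin{equation}\label{eq:key}
\Delta+1\ge\eps Q_1+(1-o(1))\Bigl(B+\frac{2U'}{Q_1}\Bigr).
\end{equation}
Also, \eqref{eq:half} and \eqref{eq:single} give $\eps U'\ge n/2-Q_1-o(n)$.

\emph{Step 4: conclusion.}
If $\eps\sqrt n\to\infty$, then \eqref{eq:key} forces $Q_1=o(n)$. Hence
\[
\Delta+1\ge\eps Q_1+(1-o(1))\frac n{\eps Q_1}\ge(2-o(1))\sqrt n,
\]
which is the second assertion. Similarly, whenever $Q_1\le n/3$, we have $\Delta+1\ge\eps Q_1+n/(4\eps Q_1)\ge\sqrt n$.

It remains to rule out that $Q_1>n/3$ and $\Delta<n\eps/4$. Since every $Q_j\ge1/2$, we have $Q_1\le n/2+O(\sqrt n)$, and so $2U'/Q_1\ge1-o(1)$. Then \eqref{eq:key} forces
\[
n\eps\to0,\qquad B\to0,\qquad U'=O(n).
\]
Put $r_j=(1+a)Q_j-1$. By \eqref{eq:A} and \eqref{eq:half},
\[
0\le r_j\le2Q_j-1\le2(d_j+g_j+\eps Q_j^2).
\]
So $r':=\sum_{j\ge2}r_j=o(1)$. Since $r_1=O(n)$, Lemma~\ref{lem:comm}(ii) gives
\[
1+m\eps\le(1+\eps r_1)\e^{\eps r'}=1+\eps(r_1+r')+o(n\eps^2).
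\]
But $r_1+r'=am+(1+a)\Delta$. Thus $\Delta\ge(\frac12-o(1))n\eps$, a contradiction.
\end{proof}

\section{Examples, bounded degrees, and completion of the proofs}\label{sec:completion}

We first collect the lower bounds for large degree.

\begin{prop}[Large degrees]\label{prop:large}
There are absolute constants $c,n_0>0$ such that, for $n\ge n_0$,
\[
\Delta\ge c\min\{\Psi,\sqrt n\},\qquad \Delta+H\ge c(\Psi+a^2V).
\]
\end{prop}

\begin{proof}
At $a=1$ the first inequality says that $\Delta\ge0$. This follows from the Meir--Sharma identity $\sum_jq_j=2\sum_{k\ge1}(a-z_k)^{-1}$ \cite{MS69}, since $\Ree(1-z_k)^{-1}\ge1/2$.

If the first assertion fails, there is therefore a sequence with $n\to\infty$, $a<1$, $a\to a_*$, and $\Delta_+=o(\min\{\Psi,\sqrt n\})$. For $a_*<1$ this contradicts Proposition~\ref{prop:away}. For $a_*=1$, pass to a subsequence on which either $H=o(n)$ or $H\ge cn$. As $\Psi\le2n\eps$, we contradict Proposition~\ref{prop:near} or Proposition~\ref{prop:outlier}.

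If the second assertion fails, there is a sequence with $n\to\infty$, $a\to a_*$, $\Delta\ge0$, and $\Delta+H<o(1)(\Psi+a^2V)$. In particular, $\Delta+H=o(n)$. For $a_*=1$ this contradicts Proposition~\ref{prop:near}. For $a_*<1$, the first assertion gives $K\le C\Delta$. Proposition~\ref{prop:mid} and Lemma~\ref{lem:D} then give $\Psi+a^2V\le\log n+2na^2\le C(\Delta+H)$, again a contradiction.
\end{proof}

\begin{lem}[Bounded degrees]\label{lem:fixed}
For fixed $n\ge2$ and $\lambda>1$, there is $c=c(n,\lambda)>0$ such that $\sum_jQ_j^\lambda-m\ge c(\eps+V)$.
\end{lem}

\begin{proof}
Otherwise there is a convergent sequence of pairs $(p,a)$ of degree $n$ with $\sum_jQ_j^\lambda-m<o(1)(\eps+V)$. Its limit satisfies $\sum_jQ_j^\lambda\le m$. We claim that the limit also has $\sum_jQ_j^2\le m$. For $\lambda\ge2$ this is the power mean inequality. For $1<\lambda<2$, Theorem~\ref{thm:Z}(b) and strict convexity force every $Q_j$ to equal $1$. By Theorem~\ref{thm:Z}(a), the limit is $z^n-1$. Thus $a\to1$ and all $\zeta_j\to0$.

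Let $M$ be the common centroid of the zeros and of the critical points, and put
\[
A=a-M,\qquad\sigma=\sum_j(\zeta_j-M)^2,\qquad\nu=\sum_j|\zeta_j-M|^2.
\]
Then $|\sigma|\le\nu$ and $V=\nu+m|M|^2$. For $n=2$ we have $\sigma=\nu=0$, and the terms containing $\sigma$ below are to be omitted. Integrating $p'$ from $M$ to $a$ gives
\[
-p(M)=A^n-\frac{n\sigma}{2(n-2)}A^{n-2}+O(\nu^{3/2}).
\]
On the other hand, the arithmetic--geometric mean inequality gives
\[
|p(M)|^{2/n}\le\frac1n\sum_{k=0}^m|z_k-M|^2\le1-\frac{1-a^2}n-|M|^2.
\]
Taking logarithms, we find
\[
-2\log|A|\ge\frac{1-a^2}n+|M|^2-\frac{\Ree\sigma}{n-2}-o(\nu).
\]
Taylor expansion about $M$ gives
\[
\sum_jQ_j^\lambda=m|A|^{-\lambda}+\frac{\lambda^2}4\nu+\frac{\lambda(\lambda+2)}4\Ree\sigma+o(\nu).
\]
Since $|A|^{-\lambda}\ge1-\lambda\log|A|$, the excess $\sum_jQ_j^\lambda-m$ is at least
\[
\frac{\lambda m}2\Bigl(\frac{1-a^2}n+|M|^2\Bigr)+\frac{\lambda^2}4\Bigl(\nu+\Bigl(1-\frac2{\lambda(n-2)}\Bigr)\Ree\sigma\Bigr)-o(\nu).
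\]
For $n\ge3$ we have $|1-2/(\lambda(n-2))|<1$. So the excess is at least $c(\eps+V)$, a contradiction.
\end{proof}

\begin{lem}[Examples]\label{lem:examples}
Let $\lambda\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_\lambda(n,a)\le C_\lambda n\eps$ for all $n$ and $a$.
\item For $a\le1/2$ and large $n$,
\[
E_\lambda(n,a)\le\lambda\log n+\tfrac14\lambda^2na^2+O_\lambda(na^3+a\log n+1).
\]
\item For $\eps\ge3/\sqrt n$ and large $n$, $E_1(n,a)\le2\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $p(z)=(z+\eps/2)^n-(1-\eps/2)^n$. Then every $Q_j$ equals $(1-\eps/2)^{-1}$.

For (ii), take $p(z)=(z-a)(z^m-1)$, so that $p'(z)=nz^m-maz^{m-1}-1$. Then $|\zeta_j|^{m-1}\ge1/(2n)$ and $\sum_j\zeta_j^{-2}=0$. The numbers $\ell_j=\log Q_j$ satisfy
\[
\sum_j\ell_j=\log\frac n{1-a^m},\qquad \ell_j=\Ree\frac a{\zeta_j}+O\Bigl(a^2+\frac{\log n}n\Bigr).
\]
Hence $\sum_j\ell_j^2=na^2/2+O(na^3+a\log n+1)$ and $\sum_j|\ell_j|^3=O(na^3+1)$. Expanding $Q_j^\lambda=\e^{\lambda\ell_j}$ to second order proves (ii).

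For (iii), take $p(z)=(z-a)(z+1)^k(z-1)^l$ with $k+l=m$ and $k,l\ge1$. Let $b=1-a^2$, and let $q_1,q_2$ correspond to the two critical points other than $\pm1$. They are real. The value of $p'(a)$ and the Meir--Sharma identity give
\[
q_1q_2=-\frac nb,\qquad s:=q_1+q_2=\frac{k+1}{1+a}-\frac{l+1}{1-a}=\frac{(n+1)\eps-2(l+1)}b.
\]
Therefore
\[
\Delta=\frac{k-1}{1+a}+\frac{l-1}{1-a}+\sqrt{s^2+4n/b}-m=2-\frac4b+\varphi(s),
\]
where $\varphi(s)=\sqrt{s^2+4n/b}-as$. The function $\varphi$ is $2$-Lipschitz and equals $2\sqrt n$ at $s_*=2a\sqrt n/b$. Let $l+1$ be an integer nearest to $(n+1)\eps/2-a\sqrt n$. Then $1\le l\le m-1$ and $|s-s_*|\le1/b$, so $\Delta\le2\sqrt n+2-2/b\le2\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}]
Comparing second derivatives on $[1/2,\infty)$ gives
\[
Q_j^\lambda-1\ge\lambda(Q_j-1)+2^{-\lambda}\lambda(\lambda-1)h_j.
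\]
For $n\ge n_0$, summing over $j$ and using both parts of Proposition~\ref{prop:large} proves \eqref{eq:main}. For $n<n_0$ it follows from Lemma~\ref{lem:fixed}. The upper bound follows from Lemma~\ref{lem:examples}(i) when $a\ge1/2$ or $n$ is bounded, and from Lemma~\ref{lem:examples}(ii) otherwise. The corollary follows because $\inf_n\Psi(n,a)/(n-1)=a^2(1-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The lower bound is in Proposition~\ref{prop:large}. As in the preceding proof, $E_1(n,a)\le C\Psi$. Finally, $E_1(n,a)\le C\sqrt n$ follows from Lemma~\ref{lem:examples}(iii) if $\eps\ge3/\sqrt n$, and from Lemma~\ref{lem:examples}(i) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:examples} contains the three upper bounds. For the lower bounds, let $p$ be a minimizer.

In (i), we have $2\Delta+\sum_j(Q_j-1)^2=E_2(n,a)=O(\Psi)=o(n)$ and $\Delta\ge0$. So $K=O(\Psi)$, and Lemma~\ref{lem:moments} applies and gives $a\sum_jq_j=o(\Psi)$. By Lemma~\ref{lem:comm}(ii), $\sum_j(Q_j^2-Y_j^2)\ge2\log(1+m\eps)$. Summing \eqref{eq:C}, we get
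\[
(1-a^2)\sum_jQ_j^2\ge m+2\log n-o(\Psi),
\]
which proves (i).

In (ii), the upper bound gives $\Delta_+=o(\sqrt n)$, and Proposition~\ref{prop:away} applies.

In (iii), $\Delta\le2\sqrt n=o(n\eps)$. By Proposition~\ref{prop:near}, no subsequence has $H=o(n)$. Hence $H\ge cn$, and Proposition~\ref{prop:outlier} gives $\Delta\ge(2-o(1))\sqrt n$.
\end{proof}

\end{document}
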